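# Soliton trains in the repulsive Bose-Einstein condensate: a sharp stability criterion in quasi-one-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral stability of dark-soliton trains of the repulsive nonlinear Schrödinger equation in two- and three-dimensional channels with hard walls. There is a universal δ with the following property. In a channel narrower than δ healing lengths, a real train of any spacing is stable, for every number of solitons, if and only if one scalar Schrödinger operator is nonnegative on transversely odd functions. To leading order the critical spacing is the channel width divided by √3. Every grey train is also stable in a sufficiently narrow channel. In channels of any width, we prove that real trains with spacing at most the width divided by √3 are unstable at every density, and we enclose the snake threshold between two explicit chemical potentials.

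## 1. Introduction

A repulsive condensate in a narrow trap is usually described by the one-dimensional nonlinear Schrödinger equation (NLSE). Its stationary states include real and grey soliton trains [1]. Carr, Leung and Reinhardt [2] placed such trains in a channel with hard walls and propagated them numerically. They found two-soliton trains to be stable when the width is about one healing length, and unstable beyond about six.

The strictly one-dimensional problem has since been settled. Gallay and Hărăguș proved co-periodic orbital stability, and spectral stability at small amplitude [3, 4]. Bottman, Deconinck and Nivala [5] proved spectral stability at every amplitude, and Gallay and Pelinovsky [6] gave a direct proof of subharmonic orbital stability for real trains. The large-amplitude results [5, 6] rely on integrability. Without transverse confinement, trains are unstable in the small-amplitude and long-period regimes [7].

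Less is known in a channel. The threshold for a single soliton between hard walls has been computed numerically [8, 9]. Rigorous work on the threshold concerns a single soliton between Neumann walls, where the one-dimensional profile is an exact solution [10–12]. Dimension-reduction theorems such as [13] hold on finite time intervals. To our knowledge, no stability theorem for trains between hard walls has been proved.

Such a theorem is not an automatic consequence of [5]. A train has negative-energy modes, whose number grows with the number of solitons. The walls destroy integrability, so a collision with a positive-energy mode could cause instability however narrow the channel. Moreover, a result valid for all spacings cannot come from perturbing one fixed train.

Our approach is to exhibit, at each Bloch wavenumber, a frequency that separates the negative-energy mode from all positive-energy modes. This property survives perturbation, and it can also be checked directly for very dense and very dilute trains.

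Section 2 describes the stationary states and states the results. Section 3 establishes the separation in one dimension, and section 4 does so in narrow channels. Section 5 treats instability at arbitrary width, and section 6 concludes.

## 2. Solitons and stationary states

### 2.1. Mathematical form

In dimension $d=2$ or $3$ consider

$$i\psi_t=-\Delta\psi+|\psi|^2\psi\quad\text{in }\mathbb R\times D,\qquad \psi=0\text{ on the walls}.\tag{1}$$

The cross-section $D$ is $\{|y|<L_y/2\}$, or $\{|y|<L_y/2,\ |z|<L_z/2\}$ with $L_z\le L_y$. Integrals over $D$ are averages. Let $\Lambda$ be the lowest Dirichlet eigenvalue of $D$ and $\chi>0$ its normalized eigenfunction. Put

$$p=\pi/L_y,\qquad \chi_*=\max\chi,\qquad g=\int_D\chi^4 .$$

The next eigenvalue is $\Lambda+3p^2$. Among functions even in each transverse variable, which form the *even sector*, it is $\Lambda+8p^2$.

A stationary state $e^{-i\mu t}U$ satisfies $-\Delta U+|U|^2U=\mu U$. For a spacing $T$ write

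$$k=\pi/T,\qquad \ell=T/2,\qquad m=\mu-\Lambda,\qquad \eta=m-k^2 .$$

A positive solution on $(0,T)\times D$ with Dirichlet conditions exists exactly when $\eta>0$, and it is unique [14]. Odd reflection in $x$ extends it to the *real train*.

The train lies in the even sector and is even about $x=\ell$. Moving planes [15] and Hopf's lemma give $U_x>0$ for $|x|<\ell$ and $U_{xx}<0$ at $x=\ell$. Odd reflection in the walls shows that $U$ is smooth up to the boundary.

Let $A=\max U$, so that $1/A$ is the healing length at peak density. Testing the equation with $G=\sin(kx)\chi/\chi_*$ gives

$$\eta=\int U^3G\Big/\int UG\le A^2 .\tag{2}$$

More generally we consider states with $U(x+T)=e^{i\vartheta}U(x)$; for a real train $\vartheta=\pi$. The Bogoliubov equations are

$$HZ=\omega\sigma Z,\qquad H=\begin{pmatrix}-\Delta+2|U|^2-\mu&U^2\\ \bar U^2&-\Delta+2|U|^2-\mu\end{pmatrix},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{3}$$

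We write $H(\kappa)$ for $H$ with the Bloch condition

$$Z(x+T)=e^{i\kappa T}\,\mathrm{diag}(e^{i\vartheta},e^{-i\vartheta})Z(x),\qquad \kappa\in\mathbb R/2k\mathbb Z .$$

The train is *stable* if all eigenvalues $\omega$ are real for every real $\kappa$.

For a real train, the variables $v,w=(Z_1\pm Z_2)/\sqrt2$ turn (3) into

$$L_+v=\omega w,\qquad L_-w=\omega v,\qquad L_+=-\Delta+3U^2-\mu,\qquad L_-=-\Delta+U^2-\mu .$$

Here $L_-U=0$ and $L_+U_x=0$. Square brackets denote quadratic forms, so

$$Q_\omega:=(H-\omega\sigma)[Z]=L_+[v]+L_-[w]-2\omega\,\mathrm{Re}\langle v,w\rangle .\tag{4}$$

Finally, let $\nu$ be the bottom of the spectrum of $L_-$ on the orthogonal complement of the even sector in $L^2(\mathbb R\times D)$.

### 2.2. Results and physical interpretation

**Theorem 1.** *There is $\delta>0$, independent of $d$, $T$ and $L_z/L_y$, such that a real train with $AL_y\le\delta$ is stable if and only if $\nu\ge0$. In particular it is stable if $k^2\le3p^2-A^2$ and unstable if $k^2\ge3p^2$. For $p^2\le k^2\le3p^2$,*

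$$\nu=3p^2-k^2-\tfrac5{16}\left(\tfrac34\right)^{d-2}A^2+O(A^4/p^2).\tag{5}$$

**Theorem 2.** *Let $u$ be a bounded solution of $-u''+2|u|^2u=mu$ with nonconstant periodic modulus. For all sufficiently small $L_y$, equation (1) has a stable stationary state*

$$U=\sqrt{2/g}\,\chi\,\big(u+O(L_y^2)\big)$$

*with $\mu=\Lambda+m$ and the same $T$ and $\vartheta$ as $u$.*

**Theorem 3.** *In a channel of any width, a real train with $\nu<0$ has purely growing modes for an interval of $\kappa$. Every real train satisfies*

$$\Lambda+3p^2-\mu<\nu<\min\{3p^2-k^2,\ \Lambda+3p^2-\mu/2\}.\tag{6}$$

A ring of length $jT$ selects the wavenumbers $\kappa\in(2k/j)\mathbb Z$. A box of that length selects the odd modes of the ring of length $2jT$. Stability in our sense therefore gives spectral stability in every ring or box that fits the train. When $\nu<0$, all sufficiently long rings and boxes are unstable.

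By (5), the critical spacing is

$$T=\frac{L_y}{\sqrt3}\Big[1+\tfrac5{96}\left(\tfrac34\right)^{d-2}(A/p)^2+O\big((A/p)^4\big)\Big].$$

At $k^2=3p^2$, two atoms with momenta $\pm k$ have just enough energy to scatter into the first transverse mode. Similar resonances are known in optical lattices [16]. Thus the width criteria of [2] must be supplemented by a condition on the spacing.

For $d=2$, (6) shows that $\nu$ can vanish only when $2\pi<L_y\sqrt\mu<2\sqrt2\,\pi$, whatever the spacing.

### 2.3. A criterion for real frequencies

The following is a form of the Krein signature count; compare [17].

**Lemma 1.** *Suppose that $H=H(\kappa)$, possibly restricted to a parity sector, has at least two negative eigenvalues. Suppose also that, for some $\omega_-<0<\omega_+$, each form $H-\omega_\pm\sigma$ is positive definite on a hyperplane. Then all eigenvalues of (3) are real.*

*Proof.* The form $H$ is a convex combination of the two forms, so it is positive definite on a subspace of codimension two.

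The second eigenvalue of $H-\omega\sigma$ is negative at $\omega=0$ and positive at $\omega_+$. Hence some analytic eigenvalue branch reaches zero from below at a point $\omega_1\in(0,\omega_+)$. Its normalized eigenvector $Z$ satisfies $-\langle\sigma Z,Z\rangle\ge0$, so $H[Z]\le0$. Likewise there is an eigenvector with $\omega_2<0$ and nonpositive energy.

An eigenvector with nonreal $\omega_3$ would have zero energy. Since $\omega_i\ne\bar\omega_j$ for $i\ne j$, the three vectors would be $H$-orthogonal. They would span a three-dimensional space on which $H\le0$, which is impossible. ∎

Eigenvalues depend continuously on $\kappa$, so it suffices to treat $\kappa\ne0$. The symmetry $(Z_1,Z_2)\mapsto(\bar Z_2,\bar Z_1)$ allows the choice $\omega_-(\kappa)=-\omega_+(-\kappa)$. For real trains we may restrict to $0<\kappa\le k$ and take $\omega_-=-\omega_+$.

For real trains the first hypothesis always holds, even within the even sector. Indeed, the restriction of $U_x$ to $|x|<\ell$ vanishes at the ends, so it belongs to the form domain for every $\kappa$, and $L_+[U_x]=0$. For $\kappa\neq0$ it is not an eigenfunction, because $U_{xx}(\ell)\ne0$. Hence $L_+(\kappa)$ has a negative eigenvalue, and so does $L_-(\kappa)<L_+(\kappa)$.

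## 3. One dimension

Let $u$ be as in Theorem 2, with $T$ the minimal period of $|u|$. Its operator $H_0$ has diagonal entries $-\partial_x^2+4|u|^2-m$ and off-diagonal entries $2u^2$ and $2\bar u^2$. By [3, Proposition 3.2], $H_0(0)$ has one simple negative eigenvalue, a double zero eigenvalue, and otherwise positive spectrum. Its kernel is spanned by $(u,-\bar u)$ and $(u_x,\bar u_x)$.

**Proposition 2.** *There are numbers $c_4<c_3<0<c_2<c_1$ with the following properties.*

1. *At $\kappa=0$ the eigenvalue $\omega=0$ has algebraic multiplicity four. Eigenvalues leave it along the curves $\omega=c_i\kappa+O(\kappa^2)$.*
2. *For $0<\kappa<2k$, $H_0(\kappa)$ has exactly two negative eigenvalues and no kernel.*
3. *Let $c_2<c_+<c_1$ and $|c_3|<c_-<|c_4|$, and put $\omega_+(\kappa)=\min\{c_+\kappa,\ c_-(2k-\kappa)\}$. For $0<\kappa<2k$, $H_0(\kappa)-\omega_+(\kappa)\sigma$ has exactly one negative eigenvalue and no kernel.*

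The proof occupies the rest of this section.

### 3.1. The spectrum

We use squared eigenfunctions, as in [5]. Put $h=2\xi^2+|u|^2-m/2$ and

$$X=\begin{pmatrix}-i\xi&u\\ \bar u&i\xi\end{pmatrix},\qquad V=\begin{pmatrix}-ih&2\xi u+iu_x\\ 2\xi\bar u-i\bar u_x&ih\end{pmatrix}.$$

Then $V_x=[X,V]$, so $P(\xi)=\det V$ is a quartic independent of $x$.

The density $\rho=|u|^2$ obeys $\rho_x^2=4\prod_{i=1}^3(\rho-r_i^2)$ with $0\le r_1<r_2<r_3$. Comparison of coefficients shows that the roots of $P$ are $(\pm r_1\pm r_2\pm r_3)/2$, with the product of the signs fixed. They are distinct; call them $\xi_1<\dots<\xi_4$. The real set where $P\ge0$ consists of three *bands*, separated by two *gaps*.

Let $\omega^2=4P(\xi)$, and let $\phi\ne0$ solve $\phi_x=X\phi$ and $V\phi=-\frac i2\omega\phi$. Direct differentiation shows that $Z=(\phi_1^2,\phi_2^2)$ satisfies $H_0Z=\omega\sigma Z$. It is a Bloch solution with some wavenumber $\kappa(\xi)$, possibly complex. At a root of $P$, $Z$ is proportional to $2\xi(u,-\bar u)+i(u_x,\bar u_x)$, so $\kappa\in2k\mathbb Z$ there.

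Let $\tilde\phi$ be the solution belonging to $-\omega$. Then

$$\partial_x\det(\phi_\xi,\tilde\phi)=-i(\phi_1\tilde\phi_2+\phi_2\tilde\phi_1)=-\frac{2ih}{\omega}\det(\phi,\tilde\phi).$$

Integrating over a period, and writing $h_0(\xi)$ for the mean of $h$, we obtain

$$\frac{d\kappa}{d\xi}=-\frac{4h_0}{\omega},\qquad c(\xi):=\frac{d\omega}{d\kappa}=-\frac{P'}{2h_0}.\tag{7}$$

For given $\omega$ there are four values of $\xi$. For large $\omega$ of generic argument, their wavenumbers are asymptotic to the four roots of $\kappa^4=\omega^2$, so their multipliers are distinct. By analytic continuation, these are the four Floquet multipliers of the ordinary differential system for every $\omega$.

Since $\kappa$ is real at both ends of a gap, (7) gives

$$\int_{\rm gap}h_0|P|^{-1/2}\,d\xi=0 .$$

The quadratic $h_0$ therefore has exactly one zero in each open gap. It is negative on the middle band and positive on the outer bands, and $\kappa$ is nonreal inside the gaps. It is also nonreal for nonreal $\xi$, because $\phi_x=X\phi$ is a self-adjoint spectral problem. Thus the bands give all Bloch eigenvalues.

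In the interior of a band, $h^2\ge P>0$, so $h$ has the sign of $h_0$. The equation for $\phi$ gives

$$|\phi_2|^2/|\phi_1|^2=(2h-\omega)/(2h+\omega).$$

Hence $H_0[Z]=\omega\int(|\phi_1|^4-|\phi_2|^4)$ has the sign of $h_0$. The middle band carries negative energy.

### 3.2. Separation of the branches

We use a root count familiar from Whitham theory [18]. For each real $c$, the cubic $P'+2ch_0$ has zero integral against $|P|^{-1/2}$ over each gap. It therefore has a root in each open gap, and at most one root on the bands. So $c(\xi)$ is injective on the union of the closed bands.

Put $c_i=c(\xi_i)$. The signs in (7), together with $c(\xi)\to\pm\infty$ as $\xi\to\mp\infty$, give $c_4<c_3<0<c_2<c_1$. For $\omega>0$, before $\kappa$ is reduced modulo $2k$, the spectrum consists of three curves:

- the left band gives $\kappa>0$ and $\omega\ge c_1\kappa$;
- the right band gives $\kappa<0$ and $\omega\ge|c_4||\kappa|$;
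- the middle band gives a concave arch over $0<\kappa<2kj$, for some integer $j\ge1$, with end slopes $c_2$ and $c_3$.

Near $\omega=0$ the four multipliers are $\exp(iT\omega/c_i+O(\omega^2))$. The periodic Evans function at $\kappa=0$ thus has a zero of order four. This order equals the algebraic multiplicity [19], which proves part 1.

For $0<\kappa<2k$, zero is not an eigenvalue. The number of negative eigenvalues of $H_0(\kappa)$ is therefore independent of $\kappa$. It is also independent of $u$, since every train can be deformed to a real one by letting $r_1\to0$.

For a real train, $u$ and $u_x$ are antiperiodic with one zero per period. By oscillation theory, zero is an edge of the first gap of both $L_-$ and $L_+$. Each therefore has one negative eigenvalue for $\kappa\ne0$. This proves part 2.

If $j\ge2$, the arch and its mirror image would give, for small $\kappa>0$, four distinct eigenvalues of negative energy. Their eigenvectors would be $H_0$-orthogonal, contradicting part 2. So $j=1$, and $\omega_+(\kappa)$ lies strictly above the arch and strictly below all other positive eigenvalues.

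The index of $H_0(\kappa)-\omega_+(\kappa)\sigma$ is then constant in $\kappa$, and we compute it for small $\kappa$. As $\omega$ rises from $0$ to $\omega_+$ it meets only the arch. The eigenvalue there has a one-dimensional eigenspace with $\langle\sigma Z,Z\rangle<0$, so the index falls from two to one. This proves part 3. ∎

## 4. Quasi-one-dimension

Constants in this section do not depend on $L_z/L_y$.

### 4.1. The transverse profile

Write $U=\chi f(x)+U^\perp$ with $U^\perp(x,\cdot)\perp\chi$, and let $|F|_\chi=\sup|F|/\chi$.

The transverse semigroup $e^{t(\Delta_\perp+\Lambda)}$ is a contraction in this norm, by the maximum principle. On even functions orthogonal to $\chi$, its norm is at most $Ce^{-8p^2t}$. For $t\ge p^{-2}$ this follows from the cosine expansion and the bound $|\cos n\theta|\le n|\cos\theta|$ for odd $n$, applied in each transverse variable. On such functions, for $m\le4p^2$, we obtain

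$$(-\Delta-\mu)^{-1}=\int_0^\infty e^{mt}e^{t\partial_x^2}e^{t(\Delta_\perp+\Lambda)}\,dt,\qquad |(-\Delta-\mu)^{-1}F|_\chi\le Cp^{-2}|F|_\chi .\tag{8}$$

Consider a real train with $k^2\le3p^2$ and $A/p$ small. Applying (8) to the equations for $U$ and $U_x$ gives

$$|U^\perp|_\chi\le C\frac{A^3}{p^2},\qquad |U_x^\perp|_\chi\le C\frac{A^2}{p^2}\sup|f'|,\qquad -f''+gf^3-mf=O\Big(\frac{A^5}{p^2}\Big).\tag{9}$$

If $A/k$ is also small, $-\partial_x^2-m$ has an inverse of size $O(k^{-2})$ on the Dirichlet modes above $\sin kx$. With (2), this gives, uniformly,

$$U=AG+O(A^3/k^2),\qquad \eta=(3/4)^dA^2+O(A^4/k^2).\tag{10}$$

### 4.2. Trains of fixed spacing

**Proposition 3.** *Let $U_n$ be stationary states with the same $T$ and $\vartheta$ as a one-dimensional train $u$. Suppose that $p_n\to\infty$, $m_n\to m$, and $U_n-\sqrt{2/g}\,\chi u\to0$ uniformly. Then $U_n$ is stable for large $n$.*

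*Proof.* Transversely excited modes have energy at least $3p_n^2-C$. Eliminating them from $H_n(\kappa)-\omega\sigma$ leaves $H_0(\kappa)-\omega\sigma$ plus a bounded operator of norm $o(1)$, uniformly for bounded $\kappa$ and $\omega$. The resolvents therefore converge in norm, also after applying $\partial_x$. Parts 2 and 3 of Proposition 2 thus persist on compact subsets of $0<\kappa<2k$.

It remains to treat small $|\kappa|$. The operator $H_n(0)$ has one negative eigenvalue. Its kernel is spanned by $(U_n,-\bar U_n)$ and $(\partial_xU_n,\partial_x\bar U_n)$, and it is uniformly invertible on the complement. After conjugation by $e^{i\kappa x}$,

$$H_n(\kappa)-c\kappa\sigma=H_n(0)+\kappa B+\kappa^2,\qquad B=-2i\partial_x-c\sigma .$$

Let $\Pi_n$ be the projection on the kernel. Integration by parts gives $\Pi_nB\Pi_n=0$. The Schur complement on the kernel is therefore

$$\kappa^2\big(q_n(c)+O(\kappa)\big),\qquad q_n(c)=1-\Pi_nBH_n(0)^{-1}B\Pi_n ,$$

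uniformly in $n$. Moreover $q_n(c)\to q_0(c)$, the corresponding $2\times2$ matrix for $H_0$. For small $\kappa\ne0$, the index of the full operator is one plus the index of this complement.

The coefficient of $c^4$ in $\det q_0(c)$ is the determinant of $\Pi_0\sigma H_0(0)^{-1}\sigma\Pi_0$. It is nonzero, since otherwise $\omega=0$ would have algebraic multiplicity above four. By part 1 of Proposition 2, $\det q_0$ vanishes at $c_1,\dots,c_4$, so it has no other roots.

Parts 2 and 3 now show that $q_0(0)$ has one negative and one positive eigenvalue, while $q_0(c_+)$ and $q_0(-c_-)$ are positive definite. These properties pass to $q_n$. Lemma 1 therefore applies for all $\kappa\ne0$ once $n$ is large. ∎

*Proof of Theorem 2.* Translate $u$ and adjust its phase so that $u(-x)=\overline{u(x)}$. We seek $U$ in the even sector, with this symmetry and with $U(x+T)=e^{i\vartheta}U(x)$.

For $f$ in a bounded set, (8) and the contraction principle determine $U^\perp$, which is $O(p^{-2})$ together with its derivative in $f$. The remaining equation is an $O(p^{-2})$ perturbation of the one-dimensional equation. Its linearization is invertible, because the zero modes $iu$ and $u_x$ have the opposite symmetry. The implicit function theorem gives $U$, and Proposition 3 gives its stability. ∎

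### 4.3. Dense trains

**Proposition 4.** *If $k^2\le3p^2$ and $A/k$ is sufficiently small, a real train is stable in the even sector.*

*Proof.* Scale so that $k=1$. For $0<\kappa\le1$ choose $\omega=2\kappa-\frac23\kappa^2$. Let $e_1=U/\|U\|$ and $e_2=U_x/\|U_x\|$.

On antiperiodic functions in the even sector, $H^0=-\Delta-\Lambda-1$ has kernel spanned by $G$ and $G_x$, and a spectral gap of at least $8/3$. We have $L_\pm-H^0=O(A^2)$, hence $H^0e_i=O(A^2)$. It follows that $e_1,e_2$ lie within $O(A^2)$ of the normalized $G,G_x$, and that

$$\partial_xe_1=e_2+O(A^2),\qquad \partial_xe_2=-e_1+O(A^2)\qquad\text{in }L^2.$$

We also have the exact relations

$$L_+e_2=L_-e_1=0,\qquad L_+e_1=2U^2e_1,\qquad L_-e_2=-2U^2e_2 .$$

By (10), $2\langle U^2e_1,e_1\rangle-2\langle U^2e_2,e_2\rangle=(3/4)^{d-1}A^2+O(A^4)\ge A^2/2$.

Decompose

$$e^{-i\kappa x}v=\alpha_2e_1+i\alpha_1e_2+v',\qquad e^{-i\kappa x}w=\alpha_3e_1+i\alpha_4e_2+w',$$

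with both components of $Z'=(v',w')$ orthogonal to $e_1,e_2$.

If $L_\pm$ are replaced by $H^0$, the form (4) is diagonal with values $(n+\kappa)^2-1+E\pm\omega$. Here $n$ is odd, and the transverse excitation energy $E$ is zero or at least $8/3$. Except when $|n|=1$ and $E=0$, these values are at least

$$\min\{\tfrac83-4\kappa+\tfrac53\kappa^2,\ \tfrac53\}\ge\tfrac13 .$$

The exceptional values are bounded, and $Z'$ has only an $O(A^2)\|Z'\|$ component along those modes. So $Z'$ contributes at least $\|Z'\|^2/4$ to $Q_\omega$.

On the span of $e_1,e_2$, the terms linear in $\kappa$ are

$$-4\kappa\,\mathrm{Re}\big[(\alpha_1+\alpha_3)\overline{(\alpha_2+\alpha_4)}\big]+O(\kappa A^2)\big(|\alpha_1\alpha_2|+|\alpha_3\alpha_4|\big).$$

The terms quadratic in $\kappa$ are at least $\kappa^2|\alpha|^2/3$. On the hyperplane $\alpha_4=-\alpha_2$, therefore,

$$Q_\omega\ge\tfrac12A^2|\alpha_2|^2+\tfrac13\kappa^2|\alpha|^2+\tfrac14\|Z'\|^2-CA^2\big(\kappa|\alpha||\alpha_2|+|\alpha_2|\|Z'\|+\kappa|\alpha|\|Z'\|\big).$$

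For small $A$ this is positive definite, and Lemma 1 applies. ∎

### 4.4. Dilute trains

**Proposition 5.** *Along any sequence of real trains with $A=1$, $p\to\infty$ and $\ell\to\infty$, the trains are eventually stable.*

*Proof.* It suffices to prove this along a subsequence of any given subsequence. All estimates below hold far enough along it, uniformly in $\kappa$. Norms of $F(x)$ at fixed $x$ are taken in $L^2(D)$.

*Step 1: the profile.* By (2), $m$ is bounded. The function $f$ increases on $(0,\ell)$, and $f(\ell)\to1/\chi_*$. By (9), $f(\ell-\cdot)$ converges to a nonnegative, nonincreasing solution of $-f''+gf^3=mf$ on a half-line, starting at rest. Such a solution is constant, so $m\to g/\chi_*^2$.

Rescale so that $m=2$, and put $a=\sqrt{2/g}$. Multiplying (9) by $f'$ and integrating over $(0,\ell)$ gives $f'(0)\to a$. Thus $f\to a\tanh x$ locally in $C^1$, and uniformly on $[0,\ell]$ by monotonicity. Using (9) again,

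$$\frac{U}{a\chi\tanh x}\to1\ \text{ uniformly on }(0,\ell)\times D,\qquad \frac{U_x}{\chi}\to a\,\mathrm{sech}^2x\ \text{ locally uniformly}.\tag{11}$$

The transverse operator $M(x)=-\Delta_\perp-\mu+3U^2$ is at least $1$ on $[x_0,\ell]$, for some fixed $x_0$. Since $U_{xxx}=MU_x$, the function $Y=\|U_x(x)\|^2$ satisfies $Y''\ge2Y$ there. As $Y(\ell)=0$, we get $Y\le Ce^{-x}$.

The quantity $\|U_{xx}\|^2-\langle MU_x,U_x\rangle$ has derivative $-6\int_DUU_x^3\le0$. At $x=\ell$ it equals $\tau:=\|U_{xx}(\ell)\|^2$. Hence $Y''\ge2\tau$ on $[x_0,\ell]$, and

$$\tau\le Y(\ell-1)\le Ce^{-\ell}.\tag{12}$$

*Step 2: the half-cell.* Split a Bloch function $F$ on $|x|<\ell$ into even and odd parts $F_e,F_o$. Up to a common factor of two, all forms become sums over $(0,\ell)\times D$. With $s=\sin\kappa\ell$, the Bloch condition reads $\cos(\kappa\ell)F_e(\ell)=isF_o(\ell)$. Consequently

$$\|F_e(\ell)\|^2=s^2\big(\|F_e(\ell)\|^2+\|F_o(\ell)\|^2\big),\qquad s\|F_o(\ell)\|\le\|F_e(\ell)\|.\tag{13}$$

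*Step 3: the form $L_+$.* Write $v_e=\alpha U_x+r$ with $r\perp U_x$, and put $v'=r+v_o$.

On the transverse ground mode, $L_+$ reduces to $-\partial_x^2+6\tanh^2x-2+o(1)$. On the line, the limiting operator has kernel spanned by $\mathrm{sech}^2x$ and remaining spectrum in $[3,\infty)$. Its potential tends to $4$, so a partition of unity near $x=\ell/2$ takes care of the free end at $\ell$. The other transverse modes have energy at least $3p^2-C$. Hence

$$L_+[r]+L_+[v_o]\ge c\big(\|v'\|^2+\|v'_x\|^2\big).$$

Integration by parts gives

$$L_+[v]=L_+[r]+L_+[v_o]+2\,\mathrm{Re}\,\alpha\langle U_{xx}(\ell),r(\ell)\rangle_D .$$

Since $r(\ell)=v_e(\ell)$, (13) and the trace inequality give $\|r(\ell)\|\le Cs(\|v'\|+\|v'_x\|)$. Therefore, for a fixed $b_1>0$,

$$L_+[v]\ge b_1\|v'\|^2-C\tau s^2|\alpha|^2 .\tag{14}$$

*Step 4: the even part of $L_-$.* For $F$ on the half-cell define

$$N[F]=\int_{x<1}\big(|\nabla F|^2+(1-\Lambda)|F|^2\big)+\int_{x>1}U^2|\nabla(F/U)|^2 .$$

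By (11) and the Cauchy–Schwarz inequality,

$$\|F(x)\|^2\le C(1+x)N[F].\tag{15}$$

Since $L_-U=0$ and $U_x(\ell)=0$, for $1\le x_1<\ell$ we have

$$L_-[F]=\int_{x<x_1}\big(|\nabla F|^2+(U^2-\mu)|F|^2\big)-\int_D\frac{U_x}{U}|F|^2\Big|_{x=x_1}+\int_{x>x_1}U^2|\nabla(F/U)|^2 .\tag{16}$$

Taking $x_1=1$ shows that $N[F]-L_-[F]$ involves only weighted $L^2$ norms of $F$ on $x<1$ and at $x=1$, with bounded weights.

We claim that there are fixed $C_1,c>0$ such that

$$L_-[F]+C_1|\langle F,U_x\rangle|^2\ge cN[F].\tag{17}$$

Otherwise there is a sequence with $N[F]=1$, $\limsup L_-[F]\le0$ and $\langle F,U_x\rangle\to0$. By (15) and (16), $\int(|\nabla F|^2-\Lambda|F|^2)$ is bounded on bounded $x$-intervals. So the transversely excited part of $F$ tends to zero locally, and $\langle F,\chi\rangle_D$ converges weakly in $H^1_{\rm loc}$ to some $F_0$.

The limit $F_0$ is nonzero, because $\liminf(N[F]-L_-[F])\ge1$. Now drop the last term in (16), pass to the limit, and let $x_1\to\infty$. Using (11), (15) and the decay of $Y$, we find

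$$\int_0^\infty\big(|F_0'|^2-2\,\mathrm{sech}^2x\,|F_0|^2\big)\le0,\qquad \int_0^\infty\mathrm{sech}^2x\,F_0=0 .$$

In the variable $t=\tanh x$, the even extension of $F_0$ has mean zero on $(-1,1)$. Expansion in Legendre polynomials gives $\int(1-t^2)|\partial_tF_0|^2\ge6\int|F_0|^2$. Hence $F_0=0$, a contradiction. This proves (17).

*Step 5: the odd part of $L_-$.* Here $L_-[w_o]=\int U^2|\nabla(w_o/U)|^2$. Integrate $\partial_x(w_o/U)$ backwards from $\ell$, using (11) and $\tanh^2x\int_x^\ell\coth^2\le\ell$. This gives

$$\|w_o(x)\|^2\le C\big(\|w_o(\ell)\|^2+\ell L_-[w_o]\big).$$

With (13) and (15) we obtain $s^2\|w\|^2\le C\ell^2(N[w_e]+L_-[w_o])$. Put $\beta=\langle w_e,U_x\rangle$. By (17), for a fixed $b_2>0$,

$$L_-[w]\ge b_2(s/\ell)^2\|w\|^2-C_1|\beta|^2 .\tag{18}$$

*Step 6: the separating frequency.* Choose $\omega=\sqrt{b_1b_2/2}\;s/\ell$, and restrict to the hyperplane $\omega\alpha=-C_1\beta$. Since $\langle v,w\rangle=\alpha\bar\beta+\langle v',w\rangle$, (14) and (18) give

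$$Q_\omega\ge\Big[b_1\|v'\|^2-2\omega\|v'\|\|w\|+b_2(s/\ell)^2\|w\|^2\Big]+(C_1-C\tau\ell^2)|\beta|^2 .$$

The bracket is positive definite, and $\tau\ell^2\to0$ by (12). Lemma 1 applies. ∎

### 4.5. Stability at every spacing

We now prove Theorem 1, using Theorem 3, whose proof in section 5 is independent of this section. If $\nu<0$ the train is unstable. Suppose then that $\nu\ge0$, which by (6) implies $k^2<3p^2$.

Outside the even sector, $L_+(\kappa)>L_-(\kappa)\ge0$. The identity $L_-[w]=\omega^2\langle L_+^{-1}w,w\rangle$ then shows that every $\omega$ is real.

If no $\delta$ existed, there would be trains that are unstable in the even sector, with $k^2<3p^2$ and $A/p\to0$. Scale to $A=1$ and pass to a subsequence. There are three cases.

- If $k\to\infty$, Proposition 4 gives a contradiction.
- If $k\to0$, Proposition 5 gives a contradiction.
- If $k$ has a finite positive limit, rescale so that $T$ is fixed. By (9), a subsequence of $f$ converges to a nonzero solution of $-f''+gf^3=mf$ that is positive on $(0,T)$ and vanishes at the ends. Proposition 3 gives a contradiction.

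This proves the equivalence. The two explicit conditions follow from (2) and (6).

Finally, $\nu$ is attained on $T$-periodic functions. The unperturbed mode $\sin(2py)$, multiplied by $\cos(\pi z/L_z)$ when $d=3$, has energy $3p^2-k^2-\eta$. By (10), the mean of $U^2$ in this mode is $\frac14(\frac34)^{d-2}A^2+O(A^4/p^2)$. The gap to the next mode of the same parity is at least a constant times $p^2$. First-order perturbation theory and the value of $\eta$ in (10) give (5). The mode odd in $z$ gives the same expansion with $3p^2$ replaced by $3\pi^2/L_z^2\ge3p^2$, so the minimum is unchanged. ∎

## 5. Beyond quasi-one-dimension

We now prove Theorem 3. No smallness is assumed in this section.

### 5.1. The snake instability

Suppose $\nu<0$, and work in a transverse parity sector, other than the even one, where $L_-$ has negative spectrum.

At $\kappa=0$ the operator $L_+$ is positive in this sector. To see this, split antiperiodic functions by parity in $x$. The odd ones vanish at $x=0,T$, and on them $L_+>L_-\ge0$, since $U$ is a positive zero mode. The even ones vanish at $x=\pm\ell$, and on them the ground state of $L_+$ is the simple zero mode $U_x$, which lies in the even sector.

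We claim that for some $\kappa$, $L_+(\kappa)>0$ while $L_-(\kappa)$ has a negative direction. This is clear if $L_+(\kappa)>0$ for all $\kappa$. Otherwise let $\kappa_*>0$ be the first point at which $L_+$ has a zero mode. That mode is a negative direction for $L_-=L_+-2U^2$, so any $\kappa$ slightly below $\kappa_*$ will do. Both properties are open in $\kappa$.

For such $\kappa$ we use the standard argument of [20]. The quotient $L_-[w]/\langle L_+^{-1}w,w\rangle$ attains a negative minimum $\omega^2$. The minimizer satisfies $L_+L_-w=\omega^2w$ and gives a purely growing mode.

### 5.2. Explicit thresholds

The lower bound in (6) follows from $U^2\geq0$, $U\not\equiv0$. For the upper bounds let $\Phi=\sin(2py)$, multiplied by $\cos(\pi z/L_z)$ when $d=3$. Then $-\Delta\Phi=(\Lambda+3p^2)\Phi$.

*High density.* The one-dimensional train with the same $\mu$ and $T$ is

$$u=\sqrt{2\mathsf m}\,b\,\mathrm{sn}(bx\,|\,\mathsf m),\qquad \mu=(1+\mathsf m)b^2,\qquad 0<\mathsf m<1 .$$

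It is a supersolution on $(0,T)\times D$, and small multiples of $G$ are subsolutions. By uniqueness, $\epsilon G\le U\le u$ for some $\epsilon>0$. The function $\mathrm{dn}(bx\,|\,\mathsf m)$ is an eigenfunction of $-\partial_x^2+u^2-\mu$ with eigenvalue $-b^2$. The trial function $\mathrm{dn}(bx\,|\,\mathsf m)\,\Phi$ therefore gives

$$\nu\le\Lambda+3p^2-b^2<\Lambda+3p^2-\mu/2 .$$

*Close spacing.* We use a ratio trial function, in the spirit of the gap comparisons of [21]. Let $R=U/G$. It is smooth, positive, $T$-periodic, and even about $x=0$, $x=\ell$ and $y=0$. It satisfies

$$-\Delta R-2\nabla\log G\cdot\nabla R+(G^2R^2-\eta)R=0 .$$

Let $\partial$ be $\partial_x$ or $\partial_y$, and put $S=\partial R$. The Hessian of $\log G$ is diagonal, so

$$G^{-1}L_-(GS)+2\big(U^2-\partial^2\log G\big)S=-R^3\,\partial(G^2).\tag{19}$$

The coefficient $U^2-\partial^2\log G$ is positive, and $L_-\ge0$ on $H^1_0((0,T)\times D)$.

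For $\partial=\partial_x$, the right side of (19) is negative on $0<x<\ell$. Testing there with $G^2\max(S,0)$ gives $R_x\le0$, and (19) also shows that $R_x\not\equiv0$. For $\partial=\partial_y$, the right side is positive on $y>0$. Testing with $G^2\min(S,0)$ gives $R_y\ge0$ there.

Now take the trial function $R\Phi$, which is odd in $y$. From $L_-(RG)=0$ we obtain

$$L_-(R\Phi)=(3p^2-k^2)R\Phi+2\Phi\,\nabla R\cdot\Big(\frac{\nabla G}{G}-\frac{\nabla\Phi}{\Phi}\Big).$$

Since $\tan py+2\cot2py=\cot py$, this gives

$$L_-[R\Phi]=(3p^2-k^2)\|R\Phi\|^2+2\int R\Phi^2\big(kR_x\cot kx-pR_y\cot py\big).$$

By the monotonicity and symmetry of $R$, the last integral is negative. Hence $\nu<3p^2-k^2$, which completes the proof of Theorem 3. ∎

## 6. Conclusion

We have classified the spectral stability of real soliton trains in all hard-wall channels narrower than a universal multiple of the healing length. The classification holds for every spacing and is uniform in the number of solitons. The threshold is $\nu=0$, which lies near $T=L_y/\sqrt3$. Grey trains are stable in sufficiently narrow channels, with a width that may depend on the train.

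At any width, long real trains are unstable if $T\le L_y/\sqrt3$ or $\mu\ge2(\Lambda+3p^2)$.

These results are spectral and concern the repulsive case only. The constant $\delta$ comes from a compactness argument, so we do not claim that it covers the particular widths simulated in [2]. Whether $\nu\ge0$ remains sufficient for stability at all widths is left open.
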